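\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Movable singularities of polynomial Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the movable singularities of the system $x'=H_y$, $y'=-H_x$, where $H$ is an arbitrary polynomial in $x$ and $y$ with coefficients analytic in $z$. No non-degeneracy or resonance conditions are imposed. Every movable singularity reached along a smooth curve is algebraic or belongs to one of two explicit logarithmic types. All movable singularities reached along curves of finite length are algebraic if and only if finitely many functions of $z$, computed from $H$ by a Newton--Puiseux algorithm, are constant. This characterizes the quasi-Painlev\'e property for all such systems, extending theorems of Shimomura, Filipuk and Halburd, and Kecker. For $x''=P(z,x)$, with $P$ any polynomial in $x$, it follows that every movable singularity reached along a smooth curve is given by a convergent psi-series. This settles the logarithmic case left open by Filipuk and Halburd. The corresponding statement for general curves of finite length is false whenever their resonance conditions fail.
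\end{abstract}

\section{Introduction}

For first-order differential equations it has long been known which singularities a solution can develop (see \cite{hille}).

\begin{theorem} (Painlev\'e)
\label{firstorder}
Let $F(z;x,x')$ be an irreducible polynomial in $x$ and $x'$ with coefficients analytic in a domain $\Omega$. There is a discrete subset of $\Omega$, depending only on $F$, outside which every singularity of a solution of $F=0$ is a pole or an algebraic branch point.
\end{theorem}

Singularities in the exceptional set are called \textit{fixed} and the others \textit{movable}. In two dimensions nothing so simple holds in general. The polynomial system
\begin{equation}
\label{ess}
x'=x^2,\qquad y'=x^2y
\end{equation}
has the solution $x=-1/(z-z_0)$, $y=e^x$, with a movable essential singularity.

The aim of this paper is to prove a counterpart of theorem \ref{firstorder} for all systems
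\begin{equation}
\label{ham}
x'=H_y(z,x,y),\qquad y'=-H_x(z,x,y),
\end{equation}
where $H$ is a polynomial in $x$ and $y$ with coefficients analytic in a domain $\Omega$. This class contains the six Painlev\'e equations and all forced anharmonic oscillators with polynomial potential. Each obvious enlargement of it admits movable essential singularities. Example \eqref{ess} shows this for non-Hamiltonian systems. It also shows it for two degrees of freedom, since it is part of the system with Hamiltonian $x^2p_1+x^2yp_2$. Finally, the rational Hamiltonian $H=1/(xy-z)$ has the solution $x=\exp\{1/(z-z_0)\}$, $y=z_0/x$.

After a substitution $x\mapsto x+\lambda y$ with constant $\lambda$, if one is needed, we have
\begin{equation}
\label{canonical}
H=b_0(z)y^d+\sum_{j<d}A_j(z,x)y^j,\qquad b_0\not\equiv0.
\end{equation}
If $d\le1$ the system is solved by quadratures and there are no singularities in $\Omega$, so we take $d\ge2$.

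A singularity at $z_0$ is \textit{reached along} a curve $\gamma$ ending at $z_0$ if the solution can be continued analytically along $\gamma$ except at its endpoint. We call $\gamma$ \textit{smooth} if it has finite length and its unit tangent is continuous up to and including the endpoint. Line segments are the basic example. With $\zeta=z-z_0$, we distinguish three types of singularity.
\begin{itemize}
\item[I.] \textit{Algebraic}: $x$ and $y$ are convergent Laurent series in a fractional power of $\zeta$, with finitely many negative powers.
\item[II.] \textit{Psi-series}: $x$ and $y$ have the form $\sum_{j\ge j_0}P_j(\log\zeta)\,\zeta^{j/q}$, where $q$ is a positive integer and the $P_j$ are polynomials. The series converge for small $\zeta$ in any sector in which $\arg\zeta$ is bounded.
\item[III.] \textit{Fractional logarithmic}: for some integer $k\ge2$, rational $s>0$ and non-zero constants $C_1,C_2$,
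$$
x\sim C_1\,\zeta^{-1/s}(\log\zeta)^{-(k-1)/(ks)},\qquad
x^{1+s}\bigl(y-\phi(z,x)\bigr)\sim C_2(\log\zeta)^{1/k},
$$
where $\phi$ is a finite sum of rational powers of $x$ with coefficients analytic at $z_0$.
\end{itemize}

In section 2 we give a finite algorithm that attaches to $H$ a discrete set $\Sigma\subset\Omega$ and finitely many functions $c(z)$, which we call the \textit{residues} of $H$. The residues are algebraic in the coefficients of $H$ and their derivatives, and each has a multiplicity. Our main result is the following.

\begin{theorem}
\label{main}
Let $H$ be any Hamiltonian of the form \eqref{canonical} and let $z_0\in\Omega\setminus\Sigma$.
\begin{enumerate}
\item If $c'(z_0)\ne0$ for some residue $c$, then a one-parameter family of solutions of \eqref{ham} has non-algebraic singularities at $z_0$, reached along smooth curves.
\item If all the residues are constant, then every singularity at $z_0$ reached along a curve of finite length is algebraic.
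\item Whatever the residues are, every singularity at $z_0$ reached along a smooth curve is of type I, II or III. Type III occurs only if there is a non-constant residue of multiplicity at least two.
\end{enumerate}
\end{theorem}

Following Shimomura, a system is said to have the \textit{quasi-Painlev\'e property} if all its movable singularities reached along curves of finite length are algebraic. Parts 1 and 2 say that \eqref{ham} has this property if and only if its residues are constant. For example, the residues of $x''=2x^3+f(z)x+g(z)$ are $-f'/2\pm g$, and their constancy is the familiar condition that leads to the second Painlev\'e equation. Part 3 applies to every $H$. The singularities of types II and III belong to finitely many families, which are described in lemma \ref{loglemma}.

Filipuk and Halburd \cite{fh} studied the equation
\begin{equation}
\label{second}
x''=\sum_{j=0}^N\alpha_j(z)x^j,\qquad N\ge2,
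\end{equation}
where the $\alpha_j$ are analytic and $\alpha_N\ne0$ in $\Omega$. They assumed that at every point of $\Omega$ each possible leading term extends to a formal solution in powers of $\zeta^{1/(N-1)}$. Under these \textit{resonance conditions} they proved the quasi-Painlev\'e property. The conditions fail for generic coefficients. Filipuk and Halburd noted that formal psi-series then exist, and that their method does not extend to this case because the argument of $x$ would have to be controlled. Our second theorem resolves the problem and shows that their obstacle is a real one.

\begin{theorem}
\label{secondthm}
\begin{enumerate}
\item Every singularity of a solution of \eqref{second} reached along a smooth curve at a point $z_0\in\Omega$ is given by a convergent series
$$
x=\sum_{j=0}^\infty P_j(\log\zeta)\,\zeta^{\frac{j-2}{N-1}},\qquad
P_0^{N-1}=\frac{2(N+1)}{(N-1)^2\alpha_N(z_0)},
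$$
where the $P_j$ are polynomials.
\item Suppose that the resonance conditions fail. Then for every $z_0$ outside a discrete subset of $\Omega$ there are a solution and a curve of finite length ending at $z_0$ along which every complex number is a limit point of $x$.
\end{enumerate}
\end{theorem}

Results on algebraic singularities along curves of finite length go back to Smith \cite{smith}, for equations of Li\'enard type, and to Shimomura \cite{sh07,sh08}, for two families of the form \eqref{second}. The closest predecessor of part 2 of theorem \ref{main} is due to Kecker \cite{kecker}. He treated Hamiltonians consisting of two terms $x^{M+1}$ and $y^{N+1}$ and terms of lower weighted degree, again under resonance conditions. Kecker and Filipuk \cite{kf} brought Okamoto's blow-up construction \cite{okamoto} to the subject, and Filipuk and Stokes \cite{fs} studied the resulting Hamiltonian structures. Dell'Atti and Kecker \cite{dk1,dk2,dk3} used blow-ups and Newton polygons to classify families of systems of Painlev\'e and quasi-Painlev\'e type, including those with cubic and quartic Hamiltonians.

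The convergence of psi-series is known in many settings \cite{hille,ks,dm,vs}. Convergence shows that singularities of type II exist. The issue in part 3 is the converse one of showing that nothing else happens. Fournier, Levine and Tabor \cite{flt} found, by asymptotic and numerical methods, that solutions of the Duffing equation behave in a complicated way on distant sheets around a logarithmic branch point. Part 2 of theorem \ref{secondthm} rests on the same mechanism.

We will use the following standard consequence of Cauchy's theorem (see \cite{hille,fh}).

\begin{lemma} (Painlev\'e)
\label{painleve}
If a singularity of a solution of \eqref{ham} at $z_0\in\Omega$ is reached along $\gamma$, then $|x|+|y|\to\infty$ along $\gamma$.
\end{lemma}

From the earlier proofs, and from those of the Painlev\'e property \cite{steinmetz,sh03}, we take two ideas. One is to bound an approximate first integral, and the other is to finish with a regular initial value problem. Our charts are a weighted form of the blow-ups mentioned above. The new steps are as follows.
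\begin{itemize}
\item[\textit{i.}] We do not look for a rational approximate integral. Each chart has its own Hamiltonian, and we patch these together with smooth cut-off functions. The error made in patching is always of the order of the energy, so Gronwall's inequality applies. The curve never has to be deformed.
\item[\textit{ii.}] Degenerate Hamiltonians have further base points at finite energy. These are handled by a second patched function, which is bounded below instead of above.
\item[\textit{iii.}] Near a non-constant residue the energy changes in proportion to $\arg x$. We bound the change in $\arg x$ along a smooth curve by showing that the rescaled solution follows a geodesic in a plane of non-positive curvature.
\end{itemize}

Section 2 contains the algorithm and the proof of part 1 of theorem \ref{main}. Parts 2 and 3 are proved in sections 3 and 4, and theorem \ref{secondthm} in section 5. Section 6 is a short discussion.

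\section{Expansions at infinity}

\subsection{Canonical form of the system}

A \textit{chart} is a substitution $y=\phi(z,x)+x^{a-1}u$, with $a\in\mathbb{Q}$, together with functions $K(z,x,u)$ and $\rho(z)$ such that \eqref{ham} becomes
\begin{equation}
\label{sys}
\frac{x'}{x}=x^{-a}K_u,\qquad u'=-x^{-a}\,(xK_x+\rho).
\end{equation}
Here $\phi$ is a finite sum of rational powers of $x$, and $K$ is a polynomial in $u$ of degree $d$ whose coefficients are such sums. All functions of $z$ that occur are algebraic over the field of meromorphic functions on $\Omega$. Along solutions we have
\begin{equation}
\label{Kprime}
K'=K_z-\rho\,\frac{x'}{x}.
\end{equation}
We define a rational number $h$, a non-zero polynomial $p$ in $u$, and a rational number $s$ by
$$
K=x^hp(z,u)+\mbox{lower powers of }x,\qquad s=h-a .
$$

Direct substitution shows that the following operations preserve the form \eqref{sys}.
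\begin{itemize}
\item The \textit{shift} $u=c(z)+w$. If $a\ne0$, then $K$ becomes $K(z,x,c+w)+c'x^a/a$ and $\rho$ is unchanged. If $a=0$, then $K$ becomes $K(z,x,c+w)$ and $\rho$ becomes $\rho+c'$.
\item The \textit{scaling} $w=x^{-\nu}u$, where $u$ now denotes a new coordinate. The values of $K$ and $\rho$ are unchanged, and $a$ becomes $a-\nu$.
\item Subtraction of a function of $z$ from $K$.
\end{itemize}
The \textit{initial chart} has $\phi=0$, $K=H$ and $\rho=0$, with $a-1\ge2$ an integer greater than all the degrees $\deg_xA_j$. In it $p=b_0u^d$, $h=d(a-1)$ and $s>0$.

\subsection{Leading order analysis}

Starting from the initial chart we construct a tree of charts, all with $s\ge0$. The \textit{base points} $c(z)$ of a chart are defined as follows.
\begin{itemize}
\item If $s=0$, the chart is \textit{slow}. It has no base points.
\item If $s>0$ and $h\ne0$, the base points are the zeros of $p$.
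\item If $s>0$, $h=0$ and $\rho\equiv0$, the chart is \textit{algebraic}. Its base points are the zeros of $p_u$.
\item If $s>0$, $h=0$ and $\rho\not\equiv0$, the chart is \textit{logarithmic}. It has no base points.
\end{itemize}
At a base point $c$ we make the shift $u=c+w$, and if $h=0$ we also subtract $p(z,c)$ from $K$. Since $a<h$, the result has the form
\begin{equation}
\label{Khat}
\hat K=x^h\bigl(b(z)w^k+O(w^{k+1})\bigr)+\mbox{lower powers of }x,\qquad b\not\equiv0 .
\end{equation}
We call $k\ge1$ the \textit{multiplicity} of $c$. Note that $k\ge2$ if $h=0$.

If $k=1$ and $h<0$ we call $c$ a \textit{saddle} and stop. Otherwise we put $w=x^{-\nu}u$, where $\nu$ is the least positive number for which at least one of the following holds:
\begin{itemize}
\item[(a)] $\hat K$ contains a monomial $x^lw^j$ with $j<k$ and $l-j\nu=h-k\nu$;
\item[(b)] $s-(k-1)\nu=0$;
\item[(c)] $h-k\nu=0$.
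\end{itemize}
Such a number exists, by (b) if $k\ge2$ and by (c) if $k=1$. This defines the chart \textit{produced by} $c$. In it $a$, $h$ and $s$ are replaced by
\begin{equation}
\label{exponents}
a-\nu,\qquad h-k\nu,\qquad s-(k-1)\nu\ge0,
\end{equation}
and the new polynomial $p$ has leading term $bu^k$. This chart and its descendants are said to lie \textit{below} $c$. Along a branch of the tree $a$ and $h$ decrease, $h$ cannot change sign without taking the value $0$, and multiplicities do not increase.

\begin{lemma}
The tree is finite.
\end{lemma}

\begin{pf}{Proof}
Each chart has finitely many base points, so it is enough to exclude an infinite branch. On such a branch (b) never occurs, (c) occurs at most once, and the multiplicity is eventually a constant $k$. From some point on, therefore, each $p$ equals $b(u-c)^k$, and $c\not\equiv0$ by (a). The term in $u^{k-1}$ comes from a monomial $x^lw^{k-1}$ of the preceding $\hat K$, so that $\nu=h-l$. Hence no new denominators enter the exponents, and the numbers $\nu$ are bounded away from zero. By \eqref{exponents}, $s$ eventually becomes negative if $k\ge2$, and $h$ does so if $k=1$. Neither is possible on an infinite branch.
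\end{pf}

We fix a common denominator $n$ of all the exponents and write $x=t^{-n}$.

\subsection{Residues}

A \textit{residue} of $H$ is a base point of a chart with $a=0$. It is the coefficient of $x^{-1}$ in $\phi$ in the charts below it. A chart with $a=0$ that has base points has $h=s>0$. It follows that all charts below a non-constant residue $c$ satisfy
\begin{equation}
\label{below}
a<0\le h,\qquad \rho=c',
\end{equation}
and that every branch through $c$ ends in a logarithmic chart. In all other charts $\rho\equiv0$.

Let $\Sigma$ be the set of points of $\Omega$ at which, on some branch,
\begin{itemize}
\item one of the base points or coefficients in the construction is not analytic, or
\item one of the functions $b$ in \eqref{Khat} vanishes, or
\item $c'$ vanishes, where $c$ is a non-constant residue of multiplicity at least two.
\end{itemize}
Only finitely many functions are involved, so $\Sigma$ is discrete in $\Omega$. From now on we fix $z_0\notin\Sigma$, fix consistent branches of these functions at $z_0$, and keep $z$ near $z_0$. Since no $b$ vanishes at $z_0$, distinct base points of a chart take distinct values there.

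As an illustration take $H=(y^2-x^4-2zx)^2$. The second chart is $y=x^2u$, with $p=(u^2-1)^2$. Its base point $1$ produces the chart $y=x^2+u/x$, with $a=0$, $h=2$ and $p=4(u-z)^2$. Thus $c=z$ is a residue of multiplicity two. It produces a logarithmic chart with $p=4u^2$ and $s=1$. By the next lemma there are solutions with $x\sim C\zeta^{-1}(\log\zeta)^{-1/2}$, so type III does occur.

\subsection{Logarithmic solutions}

\begin{lemma}
\label{loglemma}
In a logarithmic chart with $p=bu^k+\cdots$, put $\xi=\log x$, $t=e^{-\xi/n}$ and $E=K+\rho\xi$.
\begin{enumerate}
\item For each $\beta\in\mathbb{C}$ there are exactly $k$ solutions with $z\to z_0$, $E\to\beta$ and $u=O(\xi)$ as $\xi\to+\infty$. Each has a singularity at $z_0$ reached along a smooth curve. It is of type II if $k=1$ and of type III if $k\ge2$. It is not algebraic if $\rho(z_0)\ne0$.
\item Suppose that along a curve ending at $z_0$ a solution satisfies $x\to\infty$ and $u=O(\xi)$, and that $E$ and $\im\xi$ are bounded. Then it is one of these solutions.
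\end{enumerate}
\end{lemma}

\begin{pf}{Proof}
Fix a large $M$. Let $|E|<M$ and let $\xi$ lie in the half-strip $S=\{\re\xi>T,\ |\im\xi|<M\}$, with $T$ large. The polynomial $K-p$ is divisible by $t$. By Rouch\'e's theorem, the equation $K=E-\rho\xi$ has exactly $k$ roots with $|u|\le|\xi|^2$. They are $O(|\xi|^{1/k})$, and $bu^k\sim-\rho\xi$ if $\rho(z_0)\ne0$. By the definition of $\Sigma$, the latter is always the case when $k\ge2$. So the roots are simple and analytic in $(z,\xi,E)$, and $K_u\sim kbu^{k-1}$. For each root, equations \eqref{sys} and \eqref{Kprime} are equivalent to
\begin{equation}
\label{logsys}
\frac{\dd z}{\dd\xi}=\frac{e^{-s\xi}}{K_u},\qquad
\frac{\dd E}{\dd\xi}=\frac{e^{-s\xi}(K_z+\rho'\xi)}{K_u}.
\end{equation}
The right sides are analytic and $O(e^{-s\re\xi/2})$. Hence Picard iteration converges on all of $S$ for data with $z$ near $z_0$ and $|E|<M/2$, whether these are given at a point of $S$ or at $\xi=+\infty$. The solution is unique and has a limit as $\re\xi\to\infty$. This proves existence, uniqueness and part 2.

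For real $\xi\to\infty$ the argument of $\dd z/\dd\xi$ converges, so $z$ traces a smooth curve. Integration gives
\begin{equation}
\label{zetaasym}
\zeta\sim-\frac{x^{-s}}{skbu^{k-1}} .
\end{equation}
For $k\ge2$ this is the behaviour of type III. If $\rho(z_0)\ne0$ then $u$ grows like $(\log\zeta)^{1/k}$, which is impossible at an algebraic singularity.

Now let $k=1$. Write $u=u_0+v$, where $u_0$ solves $p(z,u_0)=E-\rho\xi$ and is therefore affine in $\xi$. By the implicit function theorem, $v$ and the right sides of \eqref{logsys} are analytic functions of $z$, $E$ and $t,t\xi,\ldots,t\xi^d$ that vanish when these last $d+1$ quantities do. Let $\mathcal B$ be the Banach algebra of series
$$
f=\sum_{j\ge0}\ \sum_{0\le l\le dj}f_{jl}\,t^j\xi^l,\qquad \|f\|=\sum|f_{jl}|\,r^j(2nd)^l<\infty .
$$
The formula
$$
\int_\infty^\xi t^j\xi^l\,\dd\xi=-t^j\sum_{i=0}^l\frac{l!}{(l-i)!}\Bigl(\frac nj\Bigr)^{i+1}\xi^{l-i}
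$$
shows that integration has norm at most $2n$ on series without constant term. So for small $r$ the Picard iteration converges in $\mathcal B$. It gives $\zeta=Ct^{ns}(1+f)$, where $C\ne0$ and $f\in\mathcal B$ has no constant term.

Put $\tau=(\zeta/C)^{1/(ns)}$ and $t=\tau e^g$, so that $\xi=-n\log\tau-ng$. Then $g=-(ns)^{-1}\log(1+f)$. Form the algebra $\mathcal B$ with $\tau$ and $-n\log\tau$ in place of $t$ and $\xi$, and with a sufficiently small $r$. On its unit ball the right side of the last equation is a contraction in $g$, so $g$ belongs to this algebra. Its elements converge absolutely when $|\tau||\log\tau|^d$ is small. Substitution into $x=t^{-n}$ and $y=\phi+x^{a-1}u$ gives series of type II in powers of $\zeta^{1/(ns)}$.
\end{pf}

\begin{pf}{Proof of theorem \ref{main}, part 1}
Apply lemma \ref{loglemma} to a logarithmic chart below $c$.
\end{pf}

\section{Movable algebraic branch points}

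In sections 3 and 4 we consider a solution with a singularity at $z_0$, reached along a curve $\gamma$ of finite length. All statements refer to a sufficiently short final subarc, or \textit{tail}, of $\gamma$. The letter $C$ denotes positive constants, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\subsection{An approximate first integral}

Fix a small $\epsilon>0$. In particular, the discs of radius $3\epsilon$ about the base points of a chart are to be disjoint and contained in $|u|<1/\epsilon$.

The \textit{first horn} is the set $|y|\le\epsilon|x|^{a-1}$, where $a$ belongs to the initial chart. By lemma \ref{painleve}, $|x|$ is as large as we please whenever the solution is in this set. On each visit to it we choose a continuous branch of $t$. The coordinates of the other charts are used only inside the first horn.

The \textit{horn} of a base point $c$, or of the chart that it produces, is the set $|w|\le\epsilon$, where $w=u-c$. For large $|x|$ the horns are nested according to the tree, and horns on different branches are disjoint. The \textit{cell} of a chart is its horn with the interiors of the horns of its base points removed. The cell of the initial chart is the set $|y|\ge\epsilon|x|^{a-1}$.

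Consider a chart other than the initial one, with $w=x^{-\nu}u$ and $p=bu^k+\cdots$. By the choice of $\nu$, every monomial of $K$ other than $bx^hu^k$ is a bounded multiple of $tx^hu^k$, of $x^hu^j$ with $j<k$, or of $x^hu^kw^j$ with $j\ge1$. Thus in the horn
\begin{equation}
\label{horn}
K,\ K_z=O\bigl(|x|^h(1+|u|)^k\bigr),\qquad K_u=O\bigl(|x|^h(1+|u|)^{k-1}\bigr),
\end{equation}
and
\begin{equation}
\label{simple}
K_u=bx^h\bigl(1+O(|w|+|t|)\bigr)\qquad\mbox{if }k=1 .
\end{equation}
The part of the horn where $|u|\ge1/\epsilon$ is the \textit{neck}. There, with $\eta=|w|+|u|^{-1}+|t|$,
\begin{equation}
\label{neck}
K=bx^hu^k(1+O(\eta)),\qquad \frac{uK_u}{K}=k+O(\eta),\qquad \frac{xK_x}{K}=h+O(\eta).
\end{equation}
The constants in \eqref{horn}--\eqref{neck} do not depend on $\epsilon$. We take $\epsilon$ so small that all errors $O(\eta)$ here and below are small.

Let $\chi:\mathbb{C}\to[0,1]$ be a smooth function equal to $1$ on the unit disc and to $0$ outside the disc of radius $2$. Define
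\begin{equation}
\label{WV}
W=H+\sum\chi\Bigl(\frac{u-c}{\epsilon}\Bigr)\frac{c'x^a}{a},\qquad
V=3+|W|+\sum\chi(\epsilon u)\,|x|^h .
\end{equation}
The first sum runs over the base points $c$ of the charts with $h>0$ and $a\ne0$. The second runs over the slow charts with $h>0$. Each term uses the data of its own chart, and both sums are taken to be zero outside the first horn.

\begin{lemma}
\label{Wlemma}
The solution stays in the union of the cells of the charts with $h>0$ and the horns of the charts with $h=0$. In the initial cell $V\asymp|y|^d$, and in each of the other regions
\begin{equation}
\label{Vsize}
V\asymp|x|^h(1+|u|)^k .
\end{equation}
In the horn of a chart with $h=0$ we have $W=K$. In every one of these regions
\begin{equation}
\label{dW}
\Bigl|\dd W+\rho\,\frac{\dd x}{x}\Bigr|\le CV|\dd z| ,
\end{equation}
and if $\rho\equiv0$ there, then
\begin{equation}
\label{dV}
|\dd V|\le CV|\dd z| .
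\end{equation}
\end{lemma}

\begin{pf}{Proof}
The first statement follows from the structure of the tree. In the initial cell $W=H\sim b_0y^d$ and $H'=H_z=O(y^d)$.

In the horn of any other chart with $h\ge0$, the cut-off functions of the base points leading to that chart are equal to $1$. The corresponding terms of \eqref{WV} are exactly those added to $H$ by the shifts. So $W=K$ in the horn of a slow chart or of a chart with $h=0$. When $h=0$ the assertions follow from \eqref{Kprime}, \eqref{horn} and \eqref{neck}.

Next consider the cell of a chart with $h\ne0$ and $s>0$. There $u$ stays away from the zeros of $p$, so $|K|\asymp|x|^h(1+|u|)^k$, and $K_z=O(K)$. The difference $W-K$ consists of the terms belonging to the base points of this chart. They are $O(|x|^a)=o(|x|^h)$. On their supports $u$ is bounded, so $x'/x$ and $u'$ are $O(|x|^s)$ by \eqref{sys} and \eqref{below}. Their derivatives along $\gamma$ are therefore
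$$
O(|x|^{a+s})=O(|x|^h),
$$
and the assertions follow from \eqref{Kprime}.

In a slow chart with $h\ne0$ we have $\rho\equiv0$, and $|K|+\chi(\epsilon u)|x|^h\asymp|x|^h(1+|u|)^k$ by \eqref{neck}. On the support of $\chi(\epsilon u)$ both $x'/x$ and $u'$ are bounded, so the derivative of the second term is $O(|x|^h)$. The derivative of $K$ is bounded by \eqref{horn}.
\end{pf}

\subsection{Proof of theorem \ref{main}, part 2}

If all the residues are constant then \eqref{dV} holds everywhere, so $V$ is bounded by Gronwall's inequality. There are no logarithmic charts. Hence part 2 is a consequence of the following lemma.

\begin{lemma}
\label{alglemma}
Suppose that on a tail of $\gamma$ the function $V$ is bounded and the solution avoids the horns of the logarithmic charts. Then the singularity is algebraic.
\end{lemma}

\begin{pf}{Proof}
By lemmas \ref{painleve} and \ref{Wlemma}, the solution eventually stays in the horn of a single chart with $h=0$, with $u$ bounded and $x\to\infty$. This chart is not slow, for then $x'/x$ would be bounded. So it is algebraic, and $K$ is a polynomial in $t$ and $u$.

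\medskip
\noindent{\bf Case 1:} $u$ has a limit point $u_0$ with $p_u(z_0,u_0)\ne0$.\\
With $t$ as independent variable, \eqref{sys} becomes
\begin{equation}
\label{regular}
\frac{\dd z}{\dd t}=-\frac{nt^{ns-1}}{K_u},\qquad \frac{\dd u}{\dd t}=-\frac{K_t}{K_u}.
\end{equation}
This system is analytic at $(t,z,u)=(0,z_0,u_0)$, so its solutions with data near that point exist on a fixed disc $|t|<r$. Choose a point of $\gamma$ that gives such data and after which $|t|<r$. By uniqueness, the rest of our solution lies on the resulting integral curve. Hence $z$ and $u$ are analytic functions of $t$, and $\zeta$ has a zero of order $ns$ at $t=0$. Inverting this relation shows that the singularity is algebraic.

\medskip
\noindent{\bf Case 2:} every limit point of $u$ is a zero of $p_u(z_0,\cdot)$.\\
The set of limit points is connected, so $u\to c_*(z_0)$ for some base point $c_*$. The solution stays in the horn of $c_*$, and the corresponding function $\hat K_*$ of \eqref{Khat} tends to zero. All charts below $c_*$ have $a\le h<0$ and $\rho\equiv0$.

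We first examine a saddle below $c_*$. There $\hat K=x^hF(z,t,w)$, with $F(z,0,w)=bw+O(w^2)$, and \eqref{sys} becomes
\begin{equation}
\label{saddle}
t\frac{\dd z}{\dd t}=-\frac{nt^{ns}}{F_w},\qquad
t\frac{\dd w}{\dd t}=\frac{nhF-tF_t}{F_w}=nhw+O(|t|+|w|^2).
\end{equation}
We use the Briot--Bouquet theorem \cite[chapter 4]{iksy}. It states that an analytic system $t\,\dd v/\dd t=f(t,v)$, with $f(0,0)=0$, has a unique analytic solution with $v(0)=0$ provided that no eigenvalue of $f_v(0,0)$ is a positive integer. The solution depends analytically on parameters. Here the eigenvalues are $0$ and $nh<0$. So for each $z_1$ near $z_0$ there is an analytic solution with $(z,w)=(z_1,0)$ at $t=0$. These solutions sweep out an invariant surface $w=\psi(z,t)$, with $\psi$ analytic and $\psi(z,0)=0$.

In the coordinate $\tilde w=w-\psi$ the system again has the form \eqref{sys}, with
\begin{equation}
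\label{Ktilde}
\tilde K=\hat K+\int_\infty^x x^{a-1}\psi_z\,\dd x .
\end{equation}
The integral is $x^a$ times an analytic function of $z$ and $t$. Invariance means that $\tilde K_x=0$ on $\tilde w=0$. Since $\tilde K=O(|x|^h)$ tends to zero as $x\to\infty$, it vanishes on $\tilde w=0$. Thus, in the horn of the saddle, $\tilde K$ is $x^h\tilde w$ times an analytic function of $(z,t,\tilde w)$ close to $b$. By \eqref{Kprime}, $|\tilde K'|\le C|\tilde K|$ there.

Now repeat the construction \eqref{WV} below $c_*$:
$$
W_*=\hat K_*+\sum\chi\Bigl(\frac{u-c}{\epsilon}\Bigr)\kappa_c,\qquad
V_*=|W_*|+\sum\chi(\epsilon u)\,|x|^h .
$$
The first sum runs over the base points of all charts below $c_*$, and the second over the slow charts below $c_*$. We take $\kappa_c=c'x^a/a$, with the integral in \eqref{Ktilde} added when $c$ is a saddle.

The estimates in cells in the proof of lemma \ref{Wlemma} used only that $h\ne0$. They show that in every cell below $c_*$
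$$
V_*\asymp|x|^h(1+|u|)^k>0,\qquad |\dd V_*|\le CV_*|\dd z| .
$$
In the horn of a saddle $V_*=|\tilde K|$, so the differential inequality holds there too. It therefore holds on a whole tail of $\gamma$. But $V_*\to0$, and $\gamma$ has finite length, so Gronwall's inequality forces $V_*\equiv0$.

It follows that the solution lies on the invariant surface of a saddle. On that surface the first equation of \eqref{saddle} is a regular equation for $z(t)$, and we conclude as in case 1.
\end{pf}

\section{Movable logarithmic branch points}

In this section $\gamma$ is smooth. Let $c$ be a non-constant residue, $\mathcal R$ its horn, and $\rho=c'$. By \eqref{below} there are no slow charts below $c$, so $V=3+|W|$ in $\mathcal R$. Put
$$
U=\bigl|\,W+\rho\log|x|\,\bigr| .
$$
The symbol $\Delta$ denotes the change of a quantity along an arc. Most of the section is devoted to the following estimate.

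\begin{lemma}
\label{passage}
Suppose that the solution stays in $\mathcal R$ along an arc of length $\ell$ in a tail of $\gamma$. Then the values $U_0$ and $U_1$ of $U$ at the start and end of the arc satisfy
$$
U_1\le(U_0+C)\,e^{C\ell},
$$
with $C$ independent of the arc. If the solution stays in $\mathcal R$ on a whole tail, then $U$ and $\arg x$ are bounded.
\end{lemma}

We will use an elementary fact. Suppose that a curve $G$ avoids $0$ and that its tangent stays within a small angle $\eta$ of a fixed direction. Then it is a graph over that direction and lies in a sector of opening $\pi+2\eta$ with vertex $0$. Hence
\begin{equation}
\label{graph}
|\Delta\arg G|\le\pi+2\eta .
\end{equation}

\subsection{Simple residues}

\begin{pf}{Proof of lemma \ref{passage} when $c$ has multiplicity one}
Use the chart produced by $c$ and put $G=x^{-s}$. By \eqref{sys} and \eqref{simple}, $G'=-sb(z_0)(1+O(\epsilon))$ in $\mathcal R$. Since $\gamma$ is smooth, \eqref{graph} bounds the change in $\arg x$ on every subarc. The projection of $G$ on a fixed direction moves monotonically with speed bounded below, so we also have $\int\log|x|\,|\dd z|\le C$.

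Let $\Lambda$ be $\log x$ minus $i$ times the initial value of $\arg x$. Then $\Lambda=\log|x|+O(1)$, and \eqref{dW} gives
$$
|\dd(W+\rho\Lambda)|\le C\bigl(1+|W+\rho\Lambda|+|\Lambda|\bigr)|\dd z| .
$$
The lemma follows from Gronwall's inequality.
\end{pf}

\subsection{Multiple residues}

Now let $c$ have multiplicity at least two, so that $\rho(z_0)\ne0$. We first construct a function $Q=W/\rho+\log|x|+o(1)$ in $\mathcal R$ such that
\begin{equation}
\label{dQ}
|\dd Q+i\,\dd\arg x|\le C(1+|Q|)\,|\dd z| .
\end{equation}
A correction is needed only in the logarithmic charts. In such a chart choose $q(z,u)=\sum_{j=2-k}^{1}q_j(z)u^j$ so that
$$
sp_uq+\rho q_u=(p/\rho)_z+O(1),\qquad u\to\infty .
$$
The coefficients are found successively, starting from $q_1$, by dividing by $skb$. With $\delta=1/(n(d+1))$, put
$$
B=\bigl(1-\chi(u)\bigr)\,\chi\bigl(2u/|x|^\delta\bigr)\,x^{-s}q(z,u),\qquad
Q=\frac W\rho+\log|x|+\sum B,
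$$
where the sum runs over the logarithmic charts below $c$.

Each $B$ is $o(1)$ and is supported in the part $1\le|u|\le|x|^\delta$ of its horn. On this set $|t||u|^{d+1}\le1$, so \eqref{sys} and \eqref{Kprime} give
$$
(x^{-s}q)'=-(sp_uq+\rho q_u)+O(1),\qquad (K/\rho+\log x)'=(p/\rho)_z+O(1).
$$
This proves \eqref{dQ} where $2\le|u|\le|x|^\delta/2$. Everywhere else in $\mathcal R$, either $V$ is bounded or it exceeds a fixed positive power of $|x|$, so that $V\le C(1+|Q|)$. On the support of $B$ we have $u'=O(|x|^s)$ and $x'/x=O(|x|^s|u|^{k-1})$, whence $|\dd B|\le CV|\dd z|$. So in the rest of $\mathcal R$ the bound \eqref{dQ} follows from \eqref{dW}.

It remains to control $\arg x$. Call a sequence of subarcs $\gamma_j$ of $\gamma$ \textit{admissible} if it shrinks to the end of $\gamma$, the solution stays in $\mathcal R$ on each $\gamma_j$, and, uniformly on $\gamma_j$,
$$
|\im Q|\to\infty\qquad\mbox{and}\qquad Q/Q_j\to1
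$$
for some constants $Q_j$. Passing to a subsequence or to subarcs preserves admissibility.

\begin{lemma}
\label{winding}
Consider a chart below $c$, with $w=x^{-\nu}u$ and $p=bu^k+\cdots$, and put $m=h-ka>0$. Let $0<r\le\epsilon$, and let $\gamma_j$ be an admissible sequence on which $|w|\le r$. Then
\begin{enumerate}
\item $\Delta\arg x$ along $\gamma_j$ is bounded;
\item if $|w|=r$ at both ends of each $\gamma_j$, then $\limsup|\Delta\arg x|\le\pi k/m+O(r)$.
\end{enumerate}
\end{lemma}

Only part 1 is needed later, but its proof uses the exact constant in part 2.

\begin{pf}{Proof}
We use induction, assuming the lemma for all charts below the given one. It is enough to show that every admissible sequence has a subsequence with the stated properties.

By \eqref{below}, $W=K+o(1)$ in the horn. Hence $|\im(K/\rho)|\to\infty$, and $K/\rho$ stays in the upper or the lower half-plane on $\gamma_j$. Moreover
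\begin{equation}
\label{Kconst}
K\sim\rho(z_0)Q_j\quad\mbox{wherever $|K|$ exceeds a fixed positive power of $|x|$.}
\end{equation}
Between two such points of $\gamma_j$ we therefore have $\Delta\arg K\to0$.

\medskip
\noindent{\bf Step 1: the neck.}
In the neck put $J=x^au$ and $G=-J/(mK)$. Here $J$ is bounded, because $J=x^{a+\nu}w$ and $a+\nu\le0$. Also $1/K=O(\eta)$, because $h\ge0$. From \eqref{sys}, \eqref{Kprime} and \eqref{neck},
$$
\frac{x'}{x}=\frac KJ\bigl(k+O(\eta)\bigr),\qquad
\frac{u'}{u}=-\frac KJ\bigl(h+O(\eta)\bigr),\qquad
\frac{K'}{K}=\frac KJ\,O(\eta).
$$
Since $K=bx^mJ^k(1+O(\eta))$, it follows that
\begin{equation}
\label{G}
G'=1+O(\eta),\qquad x^mK^{k-1}G^k=\frac{1+O(\eta)}{(-m)^kb}.
\end{equation}

Suppose that $\min_{\gamma_j}|u|\to\infty$. Then $\eta\le r+o(1)$, and \eqref{graph} and \eqref{G} give
$$
m|\Delta\arg x|\le k\pi+(k-1)|\Delta\arg K|+O(r)+o(1).
$$
This proves part 1. It also proves part 2, because \eqref{Kconst} applies where $|w|=r$. If $h=0$ then $|K|\to\infty$ forces $|u|\to\infty$, so the lemma holds for logarithmic charts.

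From now on we may assume that $h>0$ and that $\min_{\gamma_j}|u|$ is bounded. Write $p(u)$ for $p(z_0,u)$. If $u$ tends uniformly to a zero of $p$, then part 1 holds by induction and part 2 does not apply. So we may also assume that at some point of $\gamma_j$ we have $u\to u_0$, where $p(u_0)\ne0$.

\medskip
\noindent{\bf Step 2: a flat metric.}
Put $\theta=-a/h>0$ and give the $u$-plane the metric $|p(u)|^\theta|\dd u|$. This metric is complete. It is flat, with local coordinate $\int p^\theta\dd u$, except that a zero of $p$ of multiplicity $k_1$ is a cone point of angle $2\pi(1+k_1\theta)>2\pi$. By the Cartan--Hadamard theorem the plane is then a CAT(0) space, and in such a space every local geodesic is a shortest path \cite[II.4.1 and II.1.4]{bh}. A path that is straight away from the cone points is a local geodesic if, at each cone point on it, it makes an angle of at least $\pi$ on both sides.

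While $u$ lies in a compact set free of zeros of $p$, we have
\begin{equation}
\label{body}
u'=-hKx^{-a}(1+o(1)),\qquad x^hp(u)=K(1+o(1)).
\end{equation}
By \eqref{Kconst} and the smoothness of $\gamma$, this gives
\begin{equation}
\label{args}
\arg\dd u=|a|\arg x+\omega_j+o(1),\qquad \arg p(u)=-h\arg x+\tilde\omega_j+o(1)
\end{equation}
modulo $2\pi$, with constants $\omega_j,\tilde\omega_j$. Thus $\arg(p^\theta\dd u)$ is asymptotically constant on subarcs in such a set. After passing to a subsequence, the curves traced by $u$ converge, together with their tangents, to a straight path through $u_0$. We follow it in both directions until the arcs $\gamma_j$ end, or it goes to infinity, or it meets a zero of $p$.

\medskip
\noindent{\bf Step 3: passing a zero.}
Suppose that the path meets a zero $c_1$ of multiplicity $k_1$. Let $D$ be a small metric disc about $c_1$, contained in $|u-c_1|<\epsilon/2$. If the rest of $\gamma_j$ stays in $D$ along a subsequence, then by induction it contributes a bounded amount to $\Delta\arg x$, and we stop.

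Otherwise follow $\gamma_j$ backwards from its first exit from $D$. The limit is a straight path that cannot leave $D$ before approaching $c_1$, so it too is a ray ending at $c_1$. The part of $\gamma_j$ between the two rays shrinks to $c_1$, since the distance from $c_1$ has no local maximum along a straight path in $D\setminus\{c_1\}$.

Apply part 2 for the chart produced by $c_1$, with a radius that tends to zero. By \eqref{exponents} its number $m$ equals $h-k_1a$. So in the limit the change in $|a|\arg x$ across $c_1$ is a number $\omega$ with
$$
|\omega|\le\frac{\pi k_1|a|}{h-k_1a}=\frac{\pi k_1\theta}{1+k_1\theta}<\pi .
$$
By \eqref{args}, $\omega$ is the Euclidean angle through which the limit path turns at $c_1$. In our metric the angles on the two sides are $(1+k_1\theta)(\pi\pm\omega)\ge\pi$. The limit path therefore remains a geodesic, and we continue along the second ray.

A geodesic meets each zero at most once. After finitely many steps we obtain a limit geodesic $\Gamma$, each end of which either stops at a finite point or goes to infinity. On bounded parts of $\Gamma$, apart from a final stay in a disc $D$, the change in $|a|\arg x$ tends to the turning of the tangent of $\Gamma$, corners included.

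\medskip
\noindent{\bf Step 4: an end at infinity.}
On such an end $\int p^\theta\dd u\sim up^\theta/(1+k\theta)$ moves along a ray. Hence $\arg u$ converges and, with the outward orientation, $\arg(\dd u/u)\to0$.

Cut $\gamma_j$ where this end crosses a large circle $|u|=L$. At that point \eqref{body} gives $\dd u/u=(h/m+o(1))\,\dd z/G$, so $G$ is moving almost radially outwards. By \eqref{G} it continues to do so as long as $|u|\ge L/2$. On the other hand, \eqref{neck}, \eqref{Kconst} and \eqref{G} show that $|u|\,|G|^{-h/m}$ is constant in the neck up to a factor $1+O(\eta)+o(1)$. So $|u|$ never falls to $L/2$.

By \eqref{G}, the part of $\gamma_j$ beyond the cut contributes to $\Delta\arg x$ at most $O(r)$, plus a quantity that tends to zero as $j\to\infty$ and then $L\to\infty$. This completes the proof of part 1.

\medskip
\noindent{\bf Step 5: the total turning.}
In part 2 we have $|u|=r|x|^\nu\to\infty$ at the ends of $\gamma_j$, so both ends of $\Gamma$ go to infinity. The simple curve $\Gamma$ divides the plane into two regions, whose openings at infinity we denote by $\Theta$ and $2\pi-\Theta$. By the theorem of turning tangents, the total turning of $\Gamma$ is $\pm(\pi-\Theta)$.

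At infinity the metric is asymptotic to the cone metric $|b|^\theta|u|^{k\theta}|\dd u|$. If either opening were smaller than $\pi/(1+k\theta)$, then a chord of this cone would join two distant points of $\Gamma$ by a path shorter than $\Gamma$. Hence
$$
|\pi-\Theta|\le\frac{\pi k\theta}{1+k\theta}=|a|\,\frac{\pi k}{m}.
$$
Together with steps 3 and 4, this proves part 2.
\end{pf}

\begin{pf}{Proof of lemma \ref{passage} when $c$ has multiplicity at least two}
We claim that there is a constant $M$ such that $|\Delta\arg x|\le M$ on every arc of a tail on which the solution is in $\mathcal R$ and $|\im Q|\ge M$.

Suppose not. Then for each $j$ there is an arc in the tail of length $1/j$, with the solution in $\mathcal R$, on which $|\im Q|\ge j^2$ and $|\Delta\arg x|>j^2$. Cut it at the first point where the change in $\arg x$ reaches $j$ in absolute value. If $Q_j$ is the initial value of $Q$, then \eqref{dQ} and Gronwall's inequality give
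$$
|Q-Q_j|\le C(j+|Q_j|/j)=o(|Q_j|).
$$
So these arcs are admissible. This contradicts lemma \ref{winding} for the chart produced by $c$, and the claim follows.

Now take any arc on which the solution is in $\mathcal R$. Let $Q_0$ and $Q_1$ be the values of $Q$ at its ends, and put $I=\int(1+|Q|)|\dd z|$. The real part of \eqref{dQ} gives $|\re Q_1|\le|\re Q_0|+CI$. For the imaginary part, go back to the last point at which $|\im Q|\le M$, or to the start of the arc if there is none. The claim and \eqref{dQ} give $|\im Q_1|\le|\im Q_0|+2M+CI$. Hence
$$
|Q_1|\le|Q_0|+2M+CI .
$$
This also holds on all initial subarcs, so $|Q_1|\le(|Q_0|+C)e^{C\ell}$. We have $U=|\rho Q|+o(1)$, and $|\rho|$ changes by a factor $e^{O(\ell)}$, so the estimate for $U$ follows. If the solution stays in $\mathcal R$ on a whole tail then $Q$ is bounded, and so is $\arg x$ by \eqref{dQ}.
\end{pf}

\subsection{Proof of theorem \ref{main}, part 3}

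\noindent{\bf Case 1:} on some tail the solution stays in the horn of a non-constant residue.\\
By lemma \ref{passage}, $U$ and $\arg x$ are bounded, so $V=O(\log|x|)$. By \eqref{Vsize}, the solution eventually stays in the horn of one logarithmic chart, with $u=O(\log|x|)$. There $W=K$, so $K+\rho\log x$ is bounded. Lemma \ref{loglemma} shows that the singularity is of type II or III. Type III needs $k\ge2$, and then the residue has multiplicity at least two.

\medskip
\noindent{\bf Case 2:} there is no such tail.\\
Let $w$ be the shifted coordinate at a non-constant residue, and let $h=s>0$ be the exponent of the chart to which that residue belongs. Where $\epsilon/2\le|w|\le\epsilon$ we have
\begin{equation}
\label{annulus}
V\asymp|x|^h,\qquad |x'/x|+|w'|\le CV .
\end{equation}
So \eqref{dV} holds there as well, by \eqref{dW}.

Call a maximal arc on which $|w|\le\epsilon$ a \textit{deep visit} if it contains a point with $|w|\le\epsilon/2$. We consider the deep visits to all the non-constant residues together. Only finitely many of them meet any compact part of $\gamma$ before its endpoint, and \eqref{dV} holds outside them. We may assume that each one starts and ends with $|w|=\epsilon$.

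Consider a deep visit of length $\ell$, and let $V_0$ and $V_1$ be the values of $V$ at its start and end. Until $|w|$ first reaches $\epsilon/2$ we have $|w'|\le CV\le CV_0$. Therefore
$$
1/V_0\le C\ell .
$$
At both ends $|U-V|\le C\log V$, by \eqref{annulus}. Lemma \ref{passage} gives first $V_1\le CV_0$, and then $V_1\le(V_0+C\log V_0)e^{C\ell}$. It follows that
$$
\log V_1\le\log V_0+C\ell+C\,\frac{\log V_0}{V_0}\le(1+C\ell)\log V_0 .
$$
Thus $\log\log V$ increases by at most $C\ell$ across a deep visit. By \eqref{dV} the same is true on the arcs between deep visits.

Since $\gamma$ has finite length, $V$ is bounded outside the deep visits and at their ends. By \eqref{annulus} and lemma \ref{painleve}, the solution eventually stays out of the horns of the non-constant residues. Lemma \ref{alglemma} now shows that the singularity is algebraic. \hfill$\Box$

\section{Second-order equations and spiralling curves}

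\begin{pf}{Proof of theorem \ref{secondthm}, part 1}
Equation \eqref{second} has the Hamiltonian
$$
H=\frac{y^2}{2}-\sum_{j=0}^N\frac{\alpha_j(z)}{j+1}x^{j+1}.
$$
The second chart of the tree is $y=x^{(N+1)/2}u$, with
$$
a=\frac{N+3}{2},\qquad h=N+1,\qquad s=\frac{N-1}{2},\qquad p=\frac{u^2}{2}-\frac{\alpha_N}{N+1}.
$$
It has the two simple base points $c=\pm\sqrt{2\alpha_N/(N+1)}$, and at each of them $b=c$. Below each is a single chain of charts with $k=1$ and with the same $b$ and $s$, ending in a chart with $h=0$.

The only function by which we ever divide is $b$, and all residues are simple. Hence $\Sigma$ is empty. All exponents are half-integers, so we can take $n=2$ and $ns=N-1$. There are no saddles. By the proof of theorem \ref{main}, part 3, the singularity comes from \eqref{regular} or from lemma \ref{loglemma} with $k=1$. In both cases $x=t^{-2}$ has the stated form, and $\zeta\sim-x^{-s}/(sb)$ gives the value of $P_0^{N-1}$.
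\end{pf}

\begin{pf}{Proof of theorem \ref{secondthm}, part 2}
If both charts with $h=0$ were algebraic, then \eqref{regular} would provide a series without logarithms for every $z_0$ and every value of $P_0$. So one of them is logarithmic, and we work in that chart. Let $\rho(z_0)\ne0$. Take the solution of lemma \ref{loglemma} with $\beta=0$, and let $\gamma_0$ be the smooth curve traced by $z$ for real $\xi$.

Define $w$ by $y=x^{(N+1)/2}(b+w)$. Then $w=x^{-N-1}u+O(t)$, where the last term depends only on $z$ and $t$. Since $x'=y$, we have $K_u=b+w$. For large $|x|$ and $|w|\le\epsilon$, it follows that $1+|u|\asymp1+|K|$ and $K_z=O(1+|K|)$. So \eqref{logsys} gives
$$
|\dd z|\le C|x|^{-s}|\dd\xi|,\qquad |\dd E|\le C(1+|E|+|\xi|)\,|\dd z| .
$$
Fix a large $L$. For large $j$, continue the solution along the polygonal path in the $\xi$-plane with vertices
$$
\sqrt j,\qquad \sqrt j+ij,\qquad \frac{\log(Lj)}{N+1}+ij .
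$$
As long as $|w|\le\epsilon$, the path traced by $z$ has length $o(1)$, and $E=o(j)$. Then $K=O(j)$ and $|w|\le C/L+o(1)<\epsilon$. So the continuation is possible along the whole path. At its end, where $z=z_j$ say, we have $|x|^{N+1}=Lj$ and
$$
H=K+O\bigl(|x|^{(N+3)/2}\bigr)\sim-i\rho(z_0)\,j .
$$

Put $\lambda=j^{1/(N+1)}$, $x=\lambda X$, $y=\lambda^{(N+1)/2}Y$ and $z=z_j+\lambda^{-s}Z$. As $j\to\infty$ the system tends to
$$
\frac{\dd X}{\dd Z}=Y,\qquad \frac{\dd Y}{\dd Z}=\alpha_N(z_0)X^N .
$$
Along a subsequence, the values at $Z=0$ tend to a point of the curve
$$
\frac{Y^2}{2}-\frac{\alpha_N(z_0)}{N+1}X^{N+1}=-i\rho(z_0).
$$
This curve is connected and contains no equilibrium. Hence the limit solution can be continued along a finite path to a simple zero of $X$. By continuous dependence and Hurwitz's theorem, for any given $x_*\in\mathbb{C}$ and large $j$ in the subsequence, our solution takes the value $x=x_*$ after a further path of length $O(\lambda^{-s})$.

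We have shown that from arbitrarily late points of $\gamma_0$ there are arbitrarily short paths leading to any prescribed value of $x$. Choose a dense sequence of values, and corresponding paths with summable lengths whose starting points tend to the end of $\gamma_0$. Insert each path into $\gamma_0$, traversing it out and back. The result is the required curve.
\end{pf}

\section{Discussion}

Theorem \ref{main} reduces the description of the movable singularities of \eqref{ham} to a finite computation. For real systems it describes blow-up at any real time outside $\Sigma$: the variable $x$ grows like a power of $1/|\zeta|$, possibly multiplied by a power of $\log(1/|\zeta|)$, with exponents from a finite list. It also bears on the Painlev\'e property. Suppose that the residues are constant, and that the expansions given by the algebraic charts and the saddles contain only integer powers of $\zeta$. Then every movable singularity reached along a curve of finite length is a pole, and no auxiliary function has to be found for the particular equation.

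There are two limitations. The set $\Sigma$ depends on the coordinates and may contain points at which nothing exceptional happens, although for equation \eqref{second} it is empty. Also, we have said nothing about curves of infinite length, along which Smith \cite{smith} found accumulations of branch points for a non-Hamiltonian equation. Theorem \ref{secondthm} shows that, once logarithms are present, finite length alone is already too weak a condition on the curve.

\end{document}
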